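# Limits on estimating the distances and masses of binary black holes with any network of gravitational-wave detectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The source-frame masses of a black-hole binary are inferred through its luminosity distance $D$, which is nearly degenerate with its inclination. We derive lower bounds on the resulting errors that hold at finite signal-to-noise ratio (SNR), for every estimator and every detector network, and for waveforms with arbitrary higher modes, precession and eccentricity. For dominant-mode signals the limit is exact: no network carries more distance information than a single Rice-distributed amplitude, and a network equally sensitive to both polarizations attains this limit. If the number of isotropically oriented sources per unit $\ln D$ scales as $D^s$ with $0\le s\le3$, the rms error in $\ln D$ is at least $(26+5.5\,C\rho^2)^{-1/2}$. Here $\rho$ is the SNR in the stronger circular polarization of the dominant mode, and $C$ is an explicit function of the mode amplitudes, equal to $8/315$ for the dominant mode alone. In that case, at $\rho=10$, the floor is 15.8% in distance, and 4.8% in every source-frame mass if a face-on source would lie at redshift 1. For $s=2$, a catalog of dominant-mode signals with network SNR above 8 has an rms distance error of at least 16.7%, however many detectors are used.

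## I. Introduction and summary

Gravitational-wave (GW) observations have become the main source of black-hole mass measurements. The signal fixes only the redshifted masses $m^z=(1+z)m$. Without an identified host galaxy, the redshift $z$ has to be inferred from the luminosity distance and a cosmological model. The study of the black-hole mass function therefore depends on how well a GW network measures distance.

Ghosh, Del Pozzo and Ajith [1] studied this question by simulating a population of non-precessing binaries with dominant-mode waveforms. They found that the distance error generally dominates the error in the source-frame masses. Going from three detectors to five reduced their median distance error only from 46.6% to 40.9%, and their median final-mass error from 18.3% to 16.1%. They suggested that higher modes and precession could do better.

The underlying distance–inclination degeneracy was analyzed by Cutler and Flanagan [2]. Later work has examined it for networks that see both polarizations equally [3,4], and has derived analytic posteriors [4]. Fairhurst et al. [5] traced the available information to the weaker circular polarization, higher multipoles and precession harmonics. Simulations now cover larger networks and next-generation detectors [6–8].

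These studies evaluate particular networks and sources, or approximate the posterior. They do not exclude that another network or another analysis could do much better. The Cramér–Rao bound cannot exclude this either, because it applies to unbiased estimators and the Fisher matrix is singular for face-on binaries [2,9]. Bayesian bounds avoid both problems and were introduced to GW astronomy by Nicholson and Vecchio [10]. To our knowledge, no such bound has been obtained for the distance uniformly over networks and waveforms.

This paper provides these bounds. Table I gives representative values, and the main results are as follows.

1. For dominant-mode signals we identify the best possible network at a given SNR, for every loss function and every distribution of distances.
2. For arbitrary waveforms we obtain a closed-form floor on the distance error. The network enters only through the SNR and the relative mode amplitudes.
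3. We obtain a floor for all source-frame masses, which holds even if the redshifted masses are known exactly.
4. We bound the distance error of a catalog selected by network SNR.

| Quantity | $\rho=8$ | $\rho=10$ | $\rho=20$ | $\rho=30$ |
|---|---|---|---|---|
| Distance, dominant mode | 16.9% | 15.8% | 11.0% | 8.1% |
| Distance, with the subdominant modes of Sec. III B | 15.3% | 13.8% | 8.7% | 6.2% |
| Any source-frame mass, $z_0=0.5$ | 3.3% | 3.1% | 2.2% | 1.6% |
| Any source-frame mass, $z_0=1$ | 5.1% | 4.8% | 3.3% | 2.4% |
| Any source-frame mass, $z_0=2$ | 7.3% | 6.9% | 4.8% | 3.5% |

*Table I. Lower bounds on the rms error in the logarithm of each quantity, for any network, any estimator and any slope $0\le s\le3$. The mass rows are for the dominant mode, and $z_0$ is the redshift of a face-on source with the given $\rho$.*

The tools are established ones: the van Trees inequality in the form of Gill and Levit [11,12], the circular-polarization decomposition [5,13], and the averaging over polarization angle that Schutz used for detection statistics [14]. The new content is Results 1–4 below. All numerical values come from evaluating the stated formulas, and no simulations are used.

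Section II sets out the method. Section III states and derives the results, and Sec. IV discusses their implications. We take a flat $\Lambda$CDM cosmology with $\Omega_m=0.3$ and set the speed of light to one.

## II. Methodology

### A. Bayesian approach to error bounds

The data are $d=h+n$, with independent stationary Gaussian noise of spectral density $S_k(f)$ in detector $k$. Define

$$(a|b)_{\mathbb C}=4\sum_k\int_0^\infty \frac{a_kb_k^*}{S_k}\,df,\qquad (a|b)=\mathrm{Re}\,(a|b)_{\mathbb C},\qquad \|a\|^2=(a|a).$$

The likelihood is proportional to $\exp[(d|h)-\|h\|^2/2]$, and $(n|a)$ has mean zero and variance $\|a\|^2$. The network SNR is $\rho_{\rm net}=\|h\|$.

Let the source parameters $\theta$ have density $p(\theta)$. For an estimator $\hat Q(d)$ of a quantity $Q(\theta)$, write $\Delta_Q^2=E(\hat Q-Q)^2$, averaged over sources and noise. The estimator may be biased. For example, it may be a posterior mean or median under any prior.

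Choose a coordinate $x$ of $\theta$ and a function $U(\theta)$ that vanishes at the ends of the range of $x$. Define the score

$$\mathcal S=\frac{\partial_xU+U\,(n|\partial_xh)}{p}.$$

The integral of $\partial_x[U\,p(d|\theta)\,(\hat Q-Q)]$ over $\theta$ and $d$ vanishes, and $\partial_x\ln p(d|\theta)=(n|\partial_xh)$. Hence

$$E[(\hat Q-Q)\mathcal S]=\int U\,\partial_xQ\,d\theta,\qquad E\mathcal S^2=\int\frac{(\partial_xU)^2+U^2\|\partial_xh\|^2}{p}\,d\theta.\tag{1}$$

Unbounded estimators are handled by truncation. The Cauchy–Schwarz inequality then gives the van Trees bound [11],

$$\Delta_Q^2\ge \frac{\big(E[(\hat Q-Q)\mathcal S]\big)^2}{E\mathcal S^2}.\tag{2}$$

If two scores are uncorrelated, their bounds add, by Bessel's inequality.

### B. Waveform models

Let $\iota$ and $\varphi$ give the direction of the observer in a fixed source frame, whose axis may be taken along the total angular momentum. Let $\psi$ be the polarization angle. At positive frequencies, the two circular polarizations $\gamma=R,L$ of any signal can be written as

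$$h_{R,L}(f)=\frac{e^{\pm2i\psi}}{D}\sum_{\ell m}\sqrt{\frac{2\ell+1}{5}}\;a^{R,L}_{\ell m}(f)\,e^{im\varphi}\,d^\ell_{m,\pm2}(\iota),\tag{3}$$

where the $d^\ell_{mm'}$ are Wigner functions. The functions $a^\gamma_{\ell m}$ depend on parameters $\lambda$, which comprise the redshifted masses, spins, eccentricity and arrival time. We assume no model for them.

For non-precessing binaries, $a^L_{\ell m}=\pm a^R_{\ell m}$. A *dominant-mode* signal has only $a^R_{22}=a^L_{22}$, as in Ref. [1]. We write

$$c=\cos\iota,\qquad t=\frac{1-c}{1+c},\qquad g^{R,L}_{\ell m}(c)=\sqrt{\frac{2\ell+1}{5}}\,\frac{d^\ell_{m,\pm2}}{d^2_{22}},\qquad d^2_{22}=\frac{(1+c)^2}{4}.$$

### C. Astrophysical set up

We assume isotropic orientations, so $c$, $\varphi$ and $\psi$ are uniform and independent of all other parameters. At fixed $\lambda$ and sky position, let $N(D)$ be the number of sources per unit $\ln D$. This function contains the volume element, the evolution of the merger rate and the mass function.

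Our closed forms use $N\propto D^s$. A uniform Euclidean population has $s=3$, and the cosmological volume element lowers the slope. Departures from a power law are treated in Sec. III B.

### D. Detector models

A network is any finite set of interferometers in the long-wavelength limit, with arbitrary positions, orientations and noise curves. Up to a time delay, detector $k$ records $F_kh_R+F_k^*h_L$, where $F_k$ is its complex antenna pattern. Define

$$|a|_w^2=4\int_0^\infty|a|^2w\,df,\qquad w(f)=\sum_k\frac{|F_k|^2}{S_k(f)}.$$

Let $\langle\cdot\rangle$ denote the average over $\varphi$ and $\psi$. In $\|h\|^2$, the terms that mix $R$ with $L$ carry a factor $e^{\pm4i\psi}$. Those that mix different values of $m$ carry a factor $e^{i(m-m')\varphi}$. Both kinds average to zero, so

$$\langle\|h\|^2\rangle=\Big(\frac{d^2_{22}}{D}\Big)^2\sum_{\gamma,m}\Big|\sum_\ell a^\gamma_{\ell m}\,g^\gamma_{\ell m}\Big|_w^2.\tag{4}$$

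The same argument applies to derivatives of $h$ with respect to $c$. The relative alignment of the detectors drops out of all such averages.

### E. Source samples

We treat $c\ge0$. The other hemisphere follows by exchanging $R$ and $L$. Define

$$\rho=\frac{|a^R_{22}|_w\,d^2_{22}}{D},\qquad \varepsilon^\gamma_{\ell m}=\frac{|a^\gamma_{\ell m}|_w}{|a^R_{22}|_w}.$$

Thus $\rho$ is the SNR of the stronger circular polarization of the dominant mode. A *sample* consists of all sources with given $\lambda$, sky position, hemisphere and $\rho$. Within a sample,

$$D=D_0\Big(\frac{1+c}{2}\Big)^2,\qquad D_0=\frac{|a^R_{22}|_w}{\rho}.\tag{5}$$

The change of variables from $(\ln D,c)$ to $(\ln\rho,c)$ has unit Jacobian. Therefore $c\in[0,1]$ has density $q(c)\propto N(D(c))$, and $\varphi,\psi$ remain uniform.

We allow the estimator to know which sample it is given. Our lower bounds then also hold when the masses, spins and sky position must be estimated. They extend to unions of samples by averaging.

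For dominant-mode signals with $s=3$, the mean of $\rho_{\rm net}^2$ over a sample is $1.015\rho^2$. The two SNRs are therefore close. Section III D uses $\rho_{\rm net}$ itself.

## III. Results and discussion

### A. The best possible network

**Result 1.** *Consider a sample of dominant-mode signals with any $N(D)$. Define*

$$r=|\rho t^2e^{i\chi}+n_c|,\tag{6}$$

*where $\chi$ is a uniform phase and $n_c$ has independent standard normal real and imaginary parts. For any loss function, no network can estimate $D$ or a source-frame mass with smaller expected loss than the best estimator based on $r$ alone. A network in which the two circular polarizations give orthogonal responses attains this limit.*

*Derivation.* The signal is

$$h=\rho\,(e^{i\chi_R}\xi_R+t^2e^{i\chi_L}\xi_L).$$

Here $\xi_R$ and $\xi_L$ are the normalized responses to the two polarizations, and $\chi_{R,L}=2\varphi\pm2\psi$ are independent and uniform modulo $2\pi$. Let $o=(\xi_R|\xi_L)_{\mathbb C}$.

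Reveal $\chi_R$ to the estimator, which cannot increase the minimal expected loss. It can then form

$$\zeta=(d|\xi_L)_{\mathbb C}-\rho\,o\,e^{i\chi_R}=\rho t^2e^{i\chi_L}+n_c.$$

Up to terms independent of $t$ and $\chi_L$, the log-likelihood is $\rho t^2\,\mathrm{Re}(\zeta e^{-i\chi_L})-\rho^2t^4/2$. Averaging the likelihood over $\chi_L$ gives

$$e^{-\rho^2t^4/2}\,I_0(\rho t^2|\zeta|).$$

This is the likelihood of the Rice variable $r=|\zeta|$. Thus $r$ is sufficient for $t$, and its distribution does not depend on the network. By Eq. (5), $t$ determines $D$ and the source-frame masses. If $o=0$, then $r$ can be computed without knowing $\chi_R$, so the limit is attained. ∎

The condition $o=0$ means equal sensitivity to all linear polarizations. The Bessel-function likelihood for that case appears in Ref. [4]. Result 1 shows that it bounds every other network with the same $\rho$ and $D_0$.

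### B. Measurement of the distance

Let $W(c)=c^2(1-c)(1+c)^3$, and let a prime denote $\partial_c$. Define

$$J(c)=\frac{1}{|a^R_{22}|_w^2}\sum_{\gamma,m}\Big|\sum_\ell a^\gamma_{\ell m}\,(g^{\gamma}_{\ell m})'\Big|_w^2,\qquad C=\int_0^1W^2J\,dc.$$

**Result 2.** *For any waveform, network, sample and estimator of a quantity $Q(c)$, and any smooth $U(c)$ with $U(0)=U(1)=0$,*

$$\Delta_Q^2\ge\frac{\big(\int_0^1UQ'\,dc\big)^2}{\int_0^1(U'^2+\rho^2U^2J)\,q^{-1}\,dc}.\tag{7}$$

*If $N\propto D^s$ on $[D_0/4,D_0]$ with $0\le s\le3$, then*

$$\Delta_{\ln D}\ge(26+5.5\,C\rho^2)^{-1/2}.\tag{8}$$

*Derivation.* By Eqs. (3) and (5), the signal within a sample depends on $c$ only through the functions $g^\gamma_{\ell m}$. The argument leading to Eq. (4) gives $\langle\|h'\|^2\rangle=\rho^2J$. Equations (1) and (2) with $x=c$ then give Eq. (7).

For a power law, $q=(1+c)^{2s}/Z_s$ with $Z_s=(2^{2s+1}-1)/(2s+1)$. Choose $U=(1+c)^sW$ and $Q=\ln D$, so that $Q'=2/(1+c)$. Equation (7) becomes

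$$\Delta_{\ln D}^{-2}\le a_s+b_sC\rho^2,\qquad a_s=\frac{B_sZ_s}{A_s^2},\qquad b_s=\frac{Z_s}{A_s^2},\tag{9}$$

where

$$A_s=2\int_0^1c^2(1-c)(1+c)^{s+2}\,dc,\qquad B_s=\int_0^1\Big(W'+\frac{sW}{1+c}\Big)^2dc.$$

Integrating the cross term of $B_s$ by parts gives

$$B_s=\int_0^1 W'^2\,dc+s(s+1)\int_0^1\frac{W^2\,dc}{(1+c)^2}=\frac{16213}{3465}+\frac{487}{6930}\,s(s+1).$$

| $s$ | $A_s$ | $Z_s$ | $a_s$ | $b_s$ |
|---|---|---|---|---|
| 0 | 13/30 | 1 | 24.92 | 5.33 |
| 1 | 5/7 | 7/3 | 22.05 | 4.58 |
| 2 | 167/140 | 31/5 | 22.23 | 4.36 |
| 3 | 127/63 | 127/7 | 24.66 | 4.47 |

*Table II. Coefficients in Eq. (9). Decimals are rounded up.*

It remains to cover non-integer $s$. We use three facts:

- $\ln Z_s$ is convex in $s$, by Hölder's inequality.
- $\ln B_s$ is convex on $[0,3]$, since there $B_s\,\partial_s^2B_s>0.65$ and $(\partial_sB_s)^2<0.25$.
- $\partial_s^2\ln A_s$ is a variance of $\ln(1+c)\in[0,\ln2]$, so it is at most $(\ln2)^2/4$.

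Between consecutive integers, $\ln a_s$ and $\ln b_s$ therefore exceed their chords by at most $(\ln2)^2/16$. With Table II, this gives $a_s<26$ and $b_s<5.5$ on $[0,3]$. ∎

*Subdominant modes:* Let $C^\gamma_{\ell m}=\int_0^1W^2[(g^\gamma_{\ell m})']^2dc$. The triangle inequality, applied at fixed $\gamma$ and $m$, gives

$$C\le\sum_{\gamma,m}\Big(\sum_\ell\varepsilon^\gamma_{\ell m}\sqrt{C^\gamma_{\ell m}}\Big)^2.\tag{10}$$

No orthogonality between the mode time series is assumed. Table III lists the leading coefficients, each of which is the integral of a polynomial.

| $(\ell,m)$ | $g^R$ | $g^L$ | $C^R$ | $C^L$ |
|---|---|---|---|---|
| (2,2) | $1$ | $t^2$ | 0 | 8/315 |
| (2,1) | $2t^{1/2}$ | $2t^{3/2}$ | 31/45 | 1/5 |
| (3,3) | $\sqrt{21/10}\,\sin\iota$ | $t^2g^R$ | 0.701 | 0.049 |
| (3,2) | $\sqrt{7/5}\,(3c-2)$ | $\sqrt{7/5}\,(3c+2)t^2$ | 2.532 | 0.322 |
| (4,4) | $\sqrt{63/20}\,\sin^2\iota$ | $t^2g^R$ | 1.323 | 0.067 |

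*Table III. Angular functions, up to sign, and their coefficients. Decimals are rounded up.*

For a signal made of these modes with $\varepsilon^L=\varepsilon^R$,

$$C\le0.0254+0.89\,\varepsilon_{21}^2+0.75\,\varepsilon_{33}^2+1.39\,\varepsilon_{44}^2+0.181\,\varepsilon_{32}+2.86\,\varepsilon_{32}^2.\tag{11}$$

The leading precession harmonic [5] enters through $\varepsilon_{21}$. The second row of Table I uses the illustrative values $\varepsilon_{33}=0.1$, $\varepsilon_{21}=\varepsilon_{44}=0.05$ and $\varepsilon_{32}=0.03$, for which $C<0.047$.

*Other populations:* Equation (7) holds for any $N(D)$. A simpler estimate is available if $N(D)/D^s$ varies by at most a factor $\Lambda$ on $[D_0/4,D_0]$. Then $q$ is at least $1/\Lambda$ times its power-law form, so the floor drops by at most a factor $\sqrt\Lambda$.

For example, suppose the local slope $d\ln N/d\ln D$ lies in $[0,3]$ and decreases by at most one per e-fold of distance. Comparing $\ln N$ with its chord gives $\Lambda\le e^{(\ln4)^2/8}<1.28$. The floor then loses less than 12% of its value.

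*Tightness:* Take dominant-mode signals with $s=3$ and $\rho=10$. Equation (9) gives $\Delta_{\ln D}\ge0.166$. For an upper bound, let $X=\ln(D_0/D)=2\ln(1+t)$, where $t\in[0,1]$ has density $(896/127)(1+t)^{-8}$. Direct integration gives

$$\mathrm{Var}X=0.06638,\quad Et^4=0.015223,\quad \mathrm{Var}\,t^4=0.004921,\quad \mathrm{Cov}(X,t^4)=0.011552.$$

Given $t$, the variable $r^2$ has mean $\rho^2t^4+2$ and variance $4\rho^2t^4+4$. The best estimator linear in $r^2$ therefore has

$$\Delta_X^2=\mathrm{Var}X-\frac{\rho^4\,\mathrm{Cov}(X,t^4)^2}{\rho^4\,\mathrm{Var}\,t^4+4\rho^2Et^4+4}=0.0439.$$

By Result 1, the optimal error over all networks lies between 0.166 and 0.210. An estimator that uses no polarization information already achieves $\sqrt{\mathrm{Var}X}=0.258$ in this sample. Network geometry can thus improve the rms error by less than a factor of 1.56.

### C. Measurement of source-frame masses

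Let $m$ be any source-frame mass: a component mass, or the chirp, total or final mass. Define $\kappa=d\ln(1+z)/d\ln D$, and let $\kappa_0$ be its value at $D_0$.

**Result 3.** *Under the assumptions of Eq. (8),*

$$\Delta_{\ln m}\ge\frac{13\kappa_0}{20-7\kappa_0}\,(26+5.5\,C\rho^2)^{-1/2}.\tag{12}$$

*Derivation.* The redshifted mass is constant in a sample, so $Q=\ln m$ has $Q'=-2\kappa/(1+c)$. With the same $U$ as before, Eq. (7) gives the distance floor multiplied by $\overline\kappa$. The bar denotes an average with weight $c^2(1-c)(1+c)^{s+2}$.

In a flat universe with Hubble parameter $H(z)$,

$$\frac1\kappa=1+\frac{(1+z)^2}{DH(z)}.$$

The ratio $(1+z)^2/H$ increases with $z$, because $d\ln H/d\ln(1+z)\le3/2$. For $D\le D_0$ it follows that

$$\frac1\kappa\le1+\Big(\frac1{\kappa_0}-1\Big)\frac{D_0}{D}.$$

Next, $\overline{D_0/D}=4A_{s-2}/A_s$. This decreases with $s$, because $\ln A_s$ is convex. It is therefore at most $4A_{-2}/A_0=20/13$, where $A_{-2}=1/6$. Jensen's inequality, $\overline\kappa\ge1/\overline{\kappa^{-1}}$, now gives Eq. (12). ∎

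At $z_0=0.5$, $1$ and $2$, we have $\kappa_0=0.278$, $0.404$ and $0.545$. The corresponding prefactors in Eq. (12) are $0.200$, $0.306$ and $0.437$.

### D. Catalogs limited by network SNR

Selecting on $\rho_{\rm net}$ makes the distribution of orientations depend on the network. For $s=2$ this dependence is quadratic in the signal, so it can be averaged exactly.

Fix $\lambda$, the sky position and the hemisphere. Let $K=4Dh/|a^R_{22}|_w$, which depends only on the orientation, and put

$$\sigma=\|K\|,\qquad P=\langle\sigma^2\rangle,\qquad T=\langle\|K'\|^2\rangle,\qquad v=c^2(1-c^2).$$

Define

$$\tilde Z=\int_0^1P\,dc,\qquad \tilde A=\frac12\int_0^1vP'\,dc,\qquad \tilde B=\int_0^1(Pv'^2+2P'vv'+4Tv^2)\,dc.$$

By Eq. (4), these quantities involve the network only through $w$.

**Result 4.** *Let $N\propto D^2$. For any waveform, network and estimator, the sources with a given $\rho_{\rm net}\ge2$ satisfy*

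$$\Delta_{\ln D}^2\ge G(\rho_{\rm net})\equiv\frac{\tilde A^2}{\tilde Z\,[\tilde B+(\rho_{\rm net}^2-4)C]}.\tag{13}$$

*The sources with $\rho_{\rm net}\ge\rho_0\ge2$ satisfy*

$$\Delta_{\ln D}^2\ge\int_0^1G\big(\rho_0/\sqrt y\big)\,dy+\frac{1}{2.5\rho_0^2+35}.\tag{14}$$

*Derivation.* Put $\xi=K/\sigma$ and $u=\ln(\rho_{\rm net}/\rho_0)$. Then $h=\rho_{\rm net}\xi$ and $\ln D=\ln\sigma-u+\text{const}$. The density of sources is proportional to $\sigma^2e^{-2u}$.

At fixed $u$, take $x=c$ and $U=\sigma^2v/\tilde Z$. Isolated zeros of $\sigma$ produce no boundary terms, since $\sigma^2\ln\sigma\to0$ there. The first integral in Eq. (1) equals $\tilde A/\tilde Z$. Using $\sigma^2\|\xi'\|^2=\|K'\|^2-\sigma'^2$, the second gives

$$\begin{aligned}\tilde Z\,E\mathcal S^2&=\int_0^1\big\langle(\sigma v'+2v\sigma')^2+\rho_{\rm net}^2v^2\sigma^2\|\xi'\|^2\big\rangle\,dc\\&=\tilde B+(\rho_{\rm net}^2-4)\int_0^1v^2\big\langle\|K'\|^2-\sigma'^2\big\rangle\,dc.\end{aligned}$$

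For any real $\mu$,

$$\|K'-\mu K\|^2=\|K'\|^2-\sigma'^2+(\sigma'-\mu\sigma)^2.$$

The choice $\mu=2/(1+c)$ gives $\langle\|K'-\mu K\|^2\rangle=(1+c)^4J$. Since $v(1+c)^2=W$, the last integral above is at most $C$. This proves Eq. (13).

For the catalog, rescale this score by the optimal factor at each $u$. It then contributes at least the mean of $G$. This mean is the integral in Eq. (14), because $y=e^{-2u}$ is uniform on $[0,1]$.

Now take a second score with $x=u$ and $U=p\,\alpha(u)$, where $\alpha=e^{-2u}-e^{-8u}$:

$$\mathcal S_2=\partial_u\alpha-2\alpha+\alpha\,\rho_{\rm net}(n|\xi).$$

It is uncorrelated with the first score, because $(\xi|\xi')=0$ and $\int_0^1(\sigma^2v)'dc=0$. With the density $2e^{-2u}$,

$$E\alpha=\frac3{10},\qquad E[\alpha^2\rho_{\rm net}^2]=\frac{9\rho_0^2}{40},\qquad E(\partial_u\alpha-2\alpha)^2=\frac{28}{9}.$$

By Eq. (2), this score adds $(2.5\rho_0^2+2800/81)^{-1}$ to the bound. Since $2800/81<35$, Eq. (14) follows. ∎

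For dominant-mode signals, $P=2(1+6c^2+c^4)$ and $T=8(1+c^2)$. Then $\tilde Z=32/5$, $\tilde A=7/6$ and $\tilde B=17792/3465$, so $G\ge(23.7+0.12\rho_{\rm net}^2)^{-1}$. Equation (14) becomes

$$\Delta_{\ln D}^2\ge\frac{1-\eta\ln(1+1/\eta)}{23.7}+\frac1{2.5\rho_0^2+35},\qquad \eta=\frac{0.12\rho_0^2}{23.7}.\tag{15}$$

The right-hand side is independent of the masses and sky position, so it applies to the whole catalog. For thresholds $\rho_0=8$, $10$ and $12$, the rms error is at least 16.7%, 14.9% and 13.4%.

### E. Caveats

The closed forms bound rms errors over a sample. They do not bound the error of each event, and an individual inclined binary can be measured better. They are also a different statistic from the median posterior intervals of Ref. [1], so the two sets of numbers cannot be compared directly.

Exact optimality is proved only for dominant-mode signals, with the sample known to the estimator. The closed forms use one fixed test function and are not sharp, particularly at high SNR or with strong subdominant modes. Result 4 requires $s=2$ and concerns the distance only.

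Our samples are defined by optimal SNRs, without noise fluctuations in the selection. A sharp feature in the mass function can make $\Lambda$ large and permit smaller errors, in which case Eq. (7) should be used with the actual $N(D)$. Electromagnetic counterparts and galaxy catalogs supply information that is not covered here.

## IV. Implications of the results

*Designing detector networks:* The modest gain from two extra detectors found in Ref. [1] reflects a general limit. For dominant-mode signals, once both polarizations are seen equally, further detectors improve on the limit of Result 1 only by raising the SNR. By Eq. (8), an rms distance error of 10% requires $\rho>22$, and an error of 5% requires $\rho>51$. While the slope $s=2$ applies, greater sensitivity adds loud events to a catalog but leaves the floor of Eq. (15) unchanged.

*Using higher modes and precession:* Equations (8) and (11) limit the gain that Ref. [1] anticipated from these effects. Doubling the coefficient $C$ with a single extra mode requires $\varepsilon_{33}\gtrsim0.18$, or $\varepsilon_{21}\gtrsim0.17$. At $\rho=10$, the illustrative subdominant modes of Table I lower the floor only from 15.8% to 13.8%.

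*Identifying intermediate-mass black holes:* At fixed SNR, the mass floor grows with redshift. For dominant-mode signals with $\rho=10$ and $z_0=2$, it is 6.9%, or about $7\,M_\odot$ for a remnant near $100\,M_\odot$. Result 3 already grants exact redshifted masses, spins and sky position, so better measurements of these quantities cannot remove this error.

## References

1. A. Ghosh, W. Del Pozzo and P. Ajith, arXiv:1505.05607. Numbers are quoted from the 2015 preprint.
2. C. Cutler and É. E. Flanagan, Phys. Rev. D **49**, 2658 (1994).
3. S. A. Usman, J. C. Mills and S. Fairhurst, arXiv:1809.10727.
4. E. Chassande-Mottin, K. Leyde, S. Mastrogiovanni and D. A. Steer, arXiv:1906.02670.
5. S. Fairhurst, C. Hoy, R. Green, C. Mills and S. A. Usman, arXiv:2304.03731.
6. C. Pankow et al., arXiv:1909.12961.
7. A. Frattale Mascioli, F. Crescimbeni, C. Pacilio, P. Pani and F. Pannarale, arXiv:2504.12473.
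8. N. V. Krishnendu, P. Schmidt and G. Pratten, arXiv:2608.05846.
9. M. Vallisneri, Phys. Rev. D **77**, 042001 (2008).
10. D. Nicholson and A. Vecchio, Phys. Rev. D **57**, 4588 (1998).
11. R. D. Gill and B. Y. Levit, Bernoulli **1**, 59 (1995).
12. M. Tsang, arXiv:2007.04849.
13. J. T. Whelan, R. Prix, C. J. Cutler and J. L. Willis, Class. Quantum Grav. **31**, 065002 (2014).
14. B. F. Schutz, Class. Quantum Grav. **28**, 125023 (2011).
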